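# A short proof of the profile decomposition for Borel measures on metric spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mariş proved that a bounded sequence of positive Borel measures on an arbitrary metric space splits, along a subsequence, into countably many concentrating pieces and a vanishing remainder. We give a short, self-contained proof with no induction on the pieces. A packing argument lists all candidate centres in advance. We then take limits of countably many sequences of numbers, identify candidates that stay at bounded distance, and sort the classes by mass. The conclusion is slightly stronger than the original one.

## 1. Introduction

Throughout, $(X,d)$ is a nonempty metric space, $B(x,r)$ is the open ball, $\mathbb N=\{1,2,\dots\}$, and measures are positive Borel measures on $X$. The concentration function of $\mu$ is
$$q(\mu,t)=\sup_{x\in X}\mu(B(x,t)).$$
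A sequence $(\mu_n)$ *vanishes* if $q(\mu_n,t)\to0$ for every $t>0$. It *concentrates around* points $(x_n)$ if for every $\varepsilon>0$ there is $R>0$ such that $\mu_n(X\setminus B(x_n,R))<\varepsilon$ for all $n$.

The following theorem refines the concentration-compactness principle of Lions [2].

**Theorem 1** (Mariş [3, Theorem 1.5]). *Suppose that $M:=\limsup_n\mu_n(X)<\infty$. Let $\varphi:[0,\infty)\to[0,\infty)$ be increasing, with $\varphi(s)\le s/2$ and $\varphi(s)\to\infty$ as $s\to\infty$. Then either $(\mu_n)$ vanishes, or some subsequence $\nu_n=\mu_{j(n)}$ satisfies (i) or (ii).*

*(i) There are $K\in\mathbb N$ and, for $1\le i\le K$, numbers $m_i>0$ and balls $B_n^i=B(x_n^i,r_n^i)$, $n\ge1$, with $0<r_n^i\uparrow\infty$ as $n\to\infty$, such that:*

- *(a) For each $n$, the balls $B_n^1,\dots,B_n^K$ are disjoint.*
- *(b) For each $i$,*
$$\nu_n\big(B(x_n^i,\varphi(r_n^i))\big)\to m_i,\qquad \nu_n\big(B_n^i\setminus B(x_n^i,\varphi(r_n^i))\big)\le 2^{-n-i},$$
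*and the restrictions $\nu_n|_{B_n^i}$ concentrate around $(x_n^i)$.*
- *(c) The sequence $(\nu_n^K)$ vanishes. Here and below, $\nu_n^\ell$ is the restriction of $\nu_n$ to $X\setminus\bigcup_{i\le \ell}B_n^i$.*

*(ii) For every $i\in\mathbb N$ there are a number $m_i>0$, with $m_{i+1}\le2m_i$, and balls $B_n^i=B(x_n^i,r_n^i)$, $n\ge i$, with $0<r_n^i\uparrow\infty$ as $n\to\infty$, such that:*

- *(a) For each $n$, the balls $B_n^1,\dots,B_n^n$ are disjoint.*
- *(b) Statement (i)(b) holds for each $i$, with $n\ge i$.*
- *(c) $\displaystyle\lim_{\ell\to\infty}\lim_{t\to\infty}\limsup_{n\to\infty}q(\nu_n^\ell,t)=0$.*
- *(d) The sequence $(\nu_n^n)$ vanishes.*

### Previous proofs

Mariş's proof is the only one I know of the full statement. It has two inductions. The first carries five hypotheses and produces a single concentrating piece [3, Lemma 1.3]. The second carries eight hypotheses and applies that lemma to successive remainders. Both use a refinement of Helly's selection theorem at each stage.

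Shorter arguments are known in spaces with more structure. They are of two kinds.

- **Successive weak limits.** In $\mathbb R^N$, Monteil and Pegon [4, Theorem 3.2] give a simple proof of an essentially equivalent theorem, and add information on conservation of mass. Mukherjee and Varadhan [5] obtain a related decomposition. These proofs extract the pieces one at a time as weak limits of translates, so they use translations and local compactness.
- **Sorting cells.** Bates and Chatterjee [1, Theorem 2.9] treat measures on copies of $\mathbb Z^d$. Novaga, Paolini, Stepanov and Tortorelli [6, Theorem 3.3] treat sets of bounded perimeter in a space tiled by a group action. Both sort the sites or tiles by mass, extract a subsequence, and group those that stay at bounded distance.

I borrow the scheme "extract first, group afterwards" from [1, 6]. Grouping by bounded distance also underlies Tao's nonstandard treatment of concentration compactness [7].

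Neither kind of argument applies as it stands in a general metric space. For example, let $X$ be an infinite set with all nonzero distances equal to $L$, and let $\mu_n$ be the uniform probability on $n$ points. This sequence concentrates, but it has no narrowly convergent subsequence, and $q(\mu_n,t)=1/n$ for $0<t\le L$. So a piece need not have a limit measure, and cells of a size fixed in advance may fail to detect it.

### What is new

The new ingredient in this setting is inequality (1) below, which comes from the classical Vitali-type packing argument. It reduces the supremum defining $q(\cdot,k)$ to a maximum over $k$ points, up to an error $O(1/k)$ and a tripling of the radius. *The same points work for every restriction of the measure.* Thus every remainder that can arise is controlled before any piece has been removed.

As a result, the proof needs no induction on remainders, no one-piece lemma, no weak compactness of measures, and no tiling. Its only compactness argument is Cantor's diagonal argument for sequences of numbers, used once.

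We prove the following statement, which covers all cases of Theorem 1 together. The masses are nonincreasing, all the balls have the same radius, and the remainder has an explicit bound.

**Theorem 2.** *Suppose that $M:=\limsup_n\mu_n(X)<\infty$. Let $\varphi:[0,\infty)\to[0,\infty)$ be any function with $\varphi(s)\le s$ and $\varphi(s)\to\infty$. There exist*

- *a subsequence $\nu_n=\mu_{j(n)}$ and positive integers $r_1<r_2<\cdots$,*
- *numbers $m_1\ge m_2\ge\dots\ge0$ with $\sum_i m_i\le M$,*
- *balls $B_n^i=B(x_n^i,r_n)$, for $n\in\mathbb N$ and $i\in I:=\{i:m_i>0\}$,*

*with the following properties, where $I_\ell=\{i\in I:i\le\ell\}$.*

**(A)** *For each $n$, the balls $B_n^i$, $i\in I_n$, are disjoint.*

**(B)** *If $p\le n$, $i\in I_p$ and $\varphi(r_p)\le\rho\le r_n$, then*
$$\big|\nu_n(B(x_n^i,\rho))-m_i\big|<8^{-p}.$$

**(C)** *For $\ell\ge0$, let $\nu_n^\ell$ be the restriction of $\nu_n$ to $X\setminus\bigcup_{i\in I_\ell}B_n^i$. Then, for every $t>0$,*
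$$\limsup_{n\to\infty}q(\nu_n^\ell,t)\le m_{\ell+1}.$$

## 2. Proof of Theorem 2

After discarding finitely many terms, we have $\mu_n(X)\le C:=M+1$ for all $n$.

**Step 1: candidate centres.** Fix $n,k\in\mathbb N$. Call a ball of radius $k$ *heavy* if its $\mu_n$-measure exceeds $C/k$. A family of disjoint heavy balls has fewer than $k$ members, so there is a maximal such family, possibly empty. List its centres, padded with arbitrary points, as $z_n^{k,1},\dots,z_n^{k,k}$.

By maximality, every heavy ball meets a ball of the family, and so lies in some $B(z_n^{k,h},3k)$. Hence, for every measure $\sigma\le\mu_n$,
$$q(\sigma,k)\le \frac Ck+\max_{1\le h\le k}\sigma\big(B(z_n^{k,h},3k)\big).\tag{1}$$

**Step 2: masses.** The set $A$ of labels $(k,h)$, $1\le h\le k$, is countable. By the diagonal argument, we may pass to a subsequence, not relabelled, along which the limits
$$D(a,b)=\lim_n d(z_n^a,z_n^b)\in[0,\infty],\qquad f_a(R)=\lim_n\mu_n(B(z_n^a,R))$$
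exist for all $a,b\in A$ and all integers $R\ge0$. Each $f_a$ is nondecreasing. Call $m(a)=\lim_{R\to\infty}f_a(R)$ the *mass* of $a$.

Write $a\sim b$ if $D(a,b)<\infty$. By the triangle inequality, this is an equivalence relation. If $L>D(a,b)$ is an integer, then $f_a(R)\le f_b(R+L)$. So the mass is constant on each class.

For finitely many pairwise inequivalent labels $a$ and a fixed $R$, the balls $B(z_n^a,R)$ are disjoint when $n$ is large. Letting $n\to\infty$ and then $R\to\infty$, we see that the masses of the classes sum to at most $M$.

In particular, only finitely many classes have mass above any given positive number. We can therefore list all classes of positive mass in order of nonincreasing mass. Let $a_i$, $i\in I$, be representatives in this order, where $I$ is $\emptyset$, $\{1,\dots,K\}$ or $\mathbb N$. Put $m_i=m(a_i)$ for $i\in I$, and $m_i=0$ otherwise.

**Step 3: radii, and proof of (A) and (B).** Since $\varphi(s)\to\infty$, we can choose positive integers $r_1<r_2<\cdots$ such that
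$$f_{a_i}(\lfloor\varphi(r_p)\rfloor)>m_i-8^{-p}\qquad(i\in I_p).$$
We also have $f_{a_i}(r_p)\le m_i$. So, for fixed $p$ and all sufficiently large $J$, the balls $B(z_J^{a_i},r_p)$, $i\in I_p$, are disjoint, and
$$\mu_J\big(B(z_J^{a_i},\varphi(r_p))\big)>m_i-8^{-p},\qquad \mu_J\big(B(z_J^{a_i},r_p)\big)<m_i+8^{-p}\qquad(i\in I_p).\tag{2}$$
Choose $j(1)<j(2)<\cdots$ so that these statements hold for all $J\ge j(p)$. Set $\nu_n=\mu_{j(n)}$ and $x_n^i=z_{j(n)}^{a_i}$.

Then (A) holds. For (B), take $J=j(n)\ge j(p)$ in (2). The first inequality gives the lower bound. The second, with $n$ in place of $p$, gives the upper bound.

**Step 4: proof of (C).** Fix $\ell\ge0$. For every $a\in A$ and $R\in\mathbb N$,
$$\limsup_n\nu_n^\ell\big(B(z_{j(n)}^a,R)\big)\le m_{\ell+1}.\tag{3}$$
Indeed, suppose first that $a\sim a_i$ for some $i\in I_\ell$. Since $r_n\to\infty$, the ball in (3) lies in $B_n^i$ for large $n$, and then its $\nu_n^\ell$-measure is zero. Otherwise $m(a)\le m_{\ell+1}$ by the ordering of the classes, and the left side of (3) is at most $f_a(R)\le m(a)$.

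Now let $k\ge t$ be an integer, and apply (1) to $\sigma=\nu_n^\ell\le\mu_{j(n)}$. The maximum in (1) runs over a fixed finite set of labels, so (3) gives
$$\limsup_n q(\nu_n^\ell,t)\le\limsup_n q(\nu_n^\ell,k)\le \frac Ck+m_{\ell+1}.$$
Let $k\to\infty$. ∎

## 3. Proof of Theorem 1

Suppose that $(\mu_n)$ does not vanish. Pass to a subsequence on which $q(\mu_n,t_0)\ge\delta$ for some fixed $t_0,\delta>0$, and apply Theorem 2 to it. By (C) with $\ell=0$, we have $m_1\ge\delta$, so $I\neq\emptyset$. Put $r_n^i=r_n$.

Fix $i\in I$. By (B) with $p=n$, we have $\nu_n(B(x_n^i,\varphi(r_n)))\to m_i$. Comparing (B) at $\rho=r_n$ and at $\rho=\varphi(r_p)$ gives
$$\nu_n\big(B_n^i\setminus B(x_n^i,\varphi(r_p))\big)<2\cdot8^{-p}\le2^{-p-i}\qquad(i\le p\le n).\tag{4}$$
For $p=n$, this is the annulus bound in (b). Moreover, for each $p\ge i$,
$$\nu_n\big(B_n^i\setminus B(x_n^i,r_p)\big)<2^{-p}\qquad\text{for all }n\ge1.$$
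This follows from (4) if $n\ge p$, and the set is empty if $n<p$. So $\nu_n|_{B_n^i}$ concentrates around $(x_n^i)$, and (b) holds for $n\ge i$.

*If $I=\{1,\dots,K\}$*, then $m_{K+1}=0$, so $(\nu_n^K)$ vanishes by (C). Replace the index $n$ by $n+K$. Disjointness and the annulus bound now hold for every $n\ge1$, and we have case (i).

*If $I=\mathbb N$*, then $m_{i+1}\le m_i\le 2m_i$, and (A) is (ii)(a). Since $\sum_i m_i<\infty$, we have $m_{\ell+1}\to0$, so (C) gives (ii)(c). Finally, $\nu_n^n\le\nu_n^\ell$ for $n\ge\ell$. Hence $\limsup_n q(\nu_n^n,t)\le m_{\ell+1}$ for every $\ell$ and $t$, which gives (ii)(d). ∎

## 4. Complements

The proof of Theorem 1 is complete. The following additions come from the same construction.

**The bound (C) is exact.** For every $\ell\ge0$,
$$\lim_{t\to\infty}\liminf_{n\to\infty}q(\nu_n^\ell,t)=\lim_{t\to\infty}\limsup_{n\to\infty}q(\nu_n^\ell,t)=m_{\ell+1}.\tag{5}$$
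By (C), only the lower bound needs proof, and only when $\ell+1\in I$. Let $n\ge p\ge\ell+1$. By (A), the ball $B(x_n^{\ell+1},r_p)$ is disjoint from $B_n^1,\dots,B_n^\ell$. So (B) gives $q(\nu_n^\ell,r_p)>m_{\ell+1}-8^{-p}$. Let $n\to\infty$ and then $p\to\infty$.

**Mariş's key lemma is a corollary.** Suppose in addition that $q(\mu_n,t)\to Q(t)$ for almost every $t>0$, and that $Q(t)\to\alpha>0$ as $t\to\infty$. Let $t_n\to\infty$ be positive numbers.

By (5) with $\ell=0$, we have $m_1=\alpha$. Put $R_n=\min\{r_n,t_{j(n)}\}$, so that $R_n\le t_{j(n)}$ and $R_n\to\infty$. For each $p$ we eventually have $\varphi(r_p)\le R_n\le r_n$, so (B) gives $\nu_n(B(x_n^1,R_n))\to\alpha$. The measures $\nu_n|_{B(x_n^1,R_n)}\le\nu_n|_{B_n^1}$ concentrate around $(x_n^1)$. This is [3, Lemma 1.3].

**No mass is lost in the infinite union.** By (A) and (B), the measure $\nu_n\big(\bigcup_{i\in I_n}B_n^i\big)$ differs from $\sum_{i\le n}m_i$ by at most $n8^{-n}$. Therefore
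$$\nu_n(X)=\sum_{i=1}^\infty m_i+\nu_n^n(X)+o(1).$$

**A different function $\varphi_i$ for each piece.** The variant in [3, Remark 1.6] follows by writing $\varphi_i$ for $\varphi$ in Step 3 and in Section 3. Each radius $r_p$ is still subject to only finitely many conditions.
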